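\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\head}[1]{\bigskip\textbf{#1}\par\nopagebreak}

\begin{document}

\title{Mirror symmetry without corrections\\ over a closed affine base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Leung's mirror theorem to dual torus bundles over closed integral affine manifolds. No K\"ahler or Ricci flat metric is assumed, and no $T^n$-invariance is imposed on cohomology classes or on deformations.

We show that the mirror transformation identifies local moduli spaces, $H^{p,q}$'s and Yukawa couplings

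(i) over every such base, for all B-fields at large volume, and for each B-field outside a discrete set of volumes;

(ii) over every complete base with virtually polycyclic fundamental group, for all B-fields, whenever the symplectic class is rational or algebraic.

For a multiple $t[\omega]$ of a rational class in (ii), corrections can occur if and only if $e^{2\pi t}$ is an algebraic unit. When there are no corrections, the $\partial\db$-lemma is mirror to the hard Lefschetz property.
\end{abstract}

\tableofcontents

\newpage

An integral affine manifold $B$ carries two dual torus bundles, a symplectic manifold $W=T^*B/\Lambda^*$ and a complex manifold $M=TB/\Lambda$. These are the simplest mirror pairs in the sense of Strominger, Yau and Zaslow \cite{SYZ}. Leung \cite{Le} showed that the mirror transformation identifies complexified symplectic structures on $W$ with complex structures on $M$, holomorphically and isometrically. He also showed that it matches the $H^{p,q}$'s, the Yukawa couplings and the $\mathbf{sl}(2)$ actions.

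His theorem has two restrictions. First, $B$ carries a solution of the real Monge-Amp\`ere equation. For closed $B$ this leaves only flat manifolds \cite{CY}. Second, all forms and all deformations are $T^n$-invariant by convention.

Lau, Tseng and Yau \cite{LTY} removed the first restriction and kept the second. Their isomorphism of invariant cohomology groups has since been studied on solvmanifolds in \cite{BV} and \cite{CGKM}. The second restriction cannot simply be dropped, because some of Nakamura's manifolds \cite{Na} are of the form $TB/\Lambda$ and have non-invariant Dolbeault classes. The full Dolbeault cohomology is known for solvmanifolds of a special split form, by Kasuya \cite{Ka} (see also \cite{CT}), and for all nilmanifolds, by a recent theorem of Hasegawa, Sillari and Tomassini \cite{HST}. The categorical results of \cite{KS} and \cite{Ab} concern a mirror over the Novikov field, where the volume is a formal parameter.

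Here we work with the compact complex manifold $M$ itself, and we ask \textit{for which volumes and B-fields} both restrictions can be removed. Let $B$ be closed, with transition maps in $SL(n,\Z)\ltimes\R^n$. Let $\omega$ be the canonical form on $W$, let $\beta$ be a B-field, and let $M_\kappa$ be the mirror of $\kappa=t\omega+i\beta$. We call $\kappa$ \textit{uncorrected} if every Dolbeault class of $M_\kappa$ has an invariant representative. We prove the following.

(1) For every $B$ there is a $t_0$ such that $t\omega+i\beta$ is uncorrected for all $t\ge t_0$ and all $\beta$. For each $\beta$, the exceptional $t>0$ form a discrete set (Theorem \ref{large}).

(2) Suppose that $B$ is complete and $\pi_1B$ is virtually polycyclic. Then a correction requires a torus $\Sigma$ in $W$, of nonzero symplectic area, whose weight $\exp(-2\pi\int_\Sigma\kappa)$ is an algebraic unit (Theorem \ref{units}). Hence if $[\omega]$ is rational, or just algebraic, then $\omega+i\beta$ is uncorrected for every $\beta$, however small the volume (Corollary \ref{algebraic}).

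(3) This range is optimal. The form $t\omega+i\beta$ is uncorrected for all $B$ as in (2) with $[\omega]$ rational, and for all $\beta$, if and only if $e^{2\pi t}$ is not an algebraic unit (Theorem \ref{sharp}).

(4) If $\kappa$ is uncorrected, then the full Kuranishi space of $M_\kappa$ is smooth and the mirror map is a holomorphic isometry onto it. Moreover $H^{p,q}(M_\kappa)\cong H^{n-p,q}(W)$, and the Yukawa couplings agree (Theorem \ref{mirror}).

(5) The Fr\"olicher spectral sequence of $M_\kappa$ degenerates at $E_1$ exactly when $\kappa$ is uncorrected. In that case $M_\kappa$ satisfies the $\partial\db$-lemma if and only if $W$ has the hard Lefschetz property (Theorem \ref{lefschetz}).

\bigskip

The conjectures of Markus and Auslander together assert that the hypothesis in (2) holds for every $B$, and we know of no $B$ for which it fails (see \cite{FG}, \cite{DGH}). We do not prove (2) without this hypothesis. Statements (1), (4) and (5) do not use it. Compactness of $B$ is needed, since over a domain in $\R^n$ there are non-invariant holomorphic functions. We add nothing to the results of \cite{Le} on automorphisms and cycles.

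The method is to expand in Fourier series along the fibers, which turns $\db$ into a Witten differential \cite{Wi} on coverings of $B$. This idea comes from \cite{KS} and \cite{Fu}, and (1) follows from it quickly. The main work is in (2), where the coverings are noncompact and there is no large parameter.

\section{$T^n$-invariant mirror pairs}

\head{Affine manifolds and B-fields}

Throughout, $B$ is a closed connected $n$-manifold with charts $x^j$ whose transition maps lie in $SL(n,\Z)\ltimes\R^n$. The $\partial/\partial x^j$ span a bundle of lattices $\Lambda$, and the $dx^j$ span its dual $\Lambda^*$. We write $T_B$ and $T_B^*$ for the complexified tangent and cotangent bundles with their flat connections. The fiber coordinates, defined modulo $1$, are $y_j$ on $W$ and $y^j$ on $M$.

A form is \textit{invariant} if its coefficients depend only on $x$. Over a ball in $B$, invariant forms compute the de Rham cohomology of the torus bundle. By Mayer-Vietoris they do so globally. Since $dy_j$ transforms like $\partial/\partial x^j$, we get
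\begin{equation*}
H^k(W,\C)=\bigoplus_{p+q=k}H^{p,q}(W),\qquad H^{p,q}(W):=H^q(B,\wedge^pT_B).
\end{equation*}

A \textit{complexified symplectic form} on $W$ will mean an invariant form
\begin{equation*}
\kappa=\sum\kappa^j\wedge dy_j
\end{equation*}
with nondegenerate real part, where the $\kappa^j$ are closed complex one forms on the charts of $B$. Local primitives of the $\operatorname{Re}\kappa^j$ are again integral affine charts. So a single $\kappa$ can always be written as $\omega+i\beta$, where $\omega=\sum dx^j\wedge dy_j$ and $\beta=\sum\beta^j\wedge dy_j$ is the \textit{B-field}. By Moser's theorem, $[\kappa]\in H^{1,1}(W)$ is a local coordinate on the space of these forms modulo isotopies and exact changes of $\beta$.

As in \cite{Gr} and \cite{Le}, the mirror $M_\kappa$ is the torus bundle $\pi:M\to B$ with the complex structure whose $(1,0)$-forms are spanned by
\begin{equation*}
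dz^j=\kappa^j+i\,dy^j.
\end{equation*}
It has the holomorphic volume form $\Omega=dz^1\cdots dz^n$.

Let $\xi_a=\sum\xi^j_a\wedge dy_j$ be closed invariant forms of the same type, with $\xi_a^j=du_a^j$ locally. The mirrors of $\kappa_s=\kappa+\sum s_a\xi_a$ form a holomorphic family, whose total space has the holomorphic coordinates $s_a$ and $z^j+\sum s_au_a^j(x)$.

\head{Transforming invariant forms}

The holomorphic tangent bundle of $M_\kappa$ is $\pi^*T_B$. We regard $(0,1)$-forms as complex one forms modulo the $dz^j$. This identifies them with sections of $\pi^*T_B^*$, and it gives
\begin{equation}
dy^j\equiv i\kappa^j.  \label{dy}
\end{equation}
For a flat bundle $V$ on $B$, the invariant part of the Dolbeault complex of $\pi^*V$ is therefore the de Rham complex $\Omega^*(B,V)$.

Taking $V=\wedge^pT_B$ we get the mirror transformation of \cite{Le} and \cite{LTY}. For $\kappa=\omega+i\beta$ it is the algebra isomorphism
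\begin{equation*}
T\Big(\frac{\partial}{\partial z^j}\Big)=dy_j,\qquad T(d\bar z^j)=2\,dx^j,
\end{equation*}
from invariant polyvector valued $(0,q)$-forms on $M_\kappa$ to invariant forms on $W$. It satisfies $T\db=dT$.

Averaging over the fibers commutes with $\db$. So $H^q(B,V)$ is a direct summand of $H^q(M_\kappa,\pi^*V)$.

\begin{definition}
The form $\kappa$ is uncorrected if $H^{p,q}(M_\kappa)=H^q(B,\wedge^pT_B^*)$ for all $p$ and $q$. Otherwise it is resonant.
\end{definition}

Since $\wedge^pT_B^*\cong\wedge^{n-p}T_B$, we could equally use polyvector fields. From now on $V$ is one of these exterior powers.

\section{Fourier modes and the large volume limit}

\head{The Dolbeault complex on the dual lattice}

Fix a Riemannian metric $g$ on $B$ with $\det(g_{jk})=1$, and let $\kappa=t\omega+i\beta$ with $t>0$. We use the $L^2$ inner product on $\Omega^{0,q}(M_\kappa,\pi^*V)$ given by $g$ and the measure $dx\,dy$. Up to a constant in each degree, it is that of the Hermitian metric $\sum g_{jk}dz^jd\bar z^k$.

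Expand a form as
\begin{equation*}
\alpha=\sum_{m\in\Lambda_x^*}\hat\alpha(x,m)\,e^{-2\pi i\langle m,y\rangle}.
\end{equation*}
Then $\hat\alpha$ is a $V$-valued form on the total space of $\Lambda^*$, which is a covering of $B$. This covering carries the closed one forms
\begin{equation*}
m=\sum m_jdx^j,\qquad\beta_m=\sum m_j\beta^j,\qquad\kappa_m=tm+i\beta_m.
\end{equation*}
The map $\alpha\mapsto\hat\alpha$ is an $L^2$ isometry, and by (\ref{dy}) it carries $\db$ to
\begin{equation*}
D=d+2\pi\kappa_m\wedge.
\end{equation*}

A \textit{mode} is a connected component $E$ of $\Lambda^*$ other than the zero section. It is a complete Riemannian manifold of bounded geometry. On $E$ the function $|m|$ is proper. Since $m$ is parallel for the flat connection, there are constants independent of $E$ with
\begin{equation}
|m|\ge c_0>0,\qquad|\nabla^jm|\le C_j|m|,  \label{m}
\end{equation}
where $\nabla$ is the Levi-Civita connection. Also $|\nabla^j\beta_m|\le C_j(\beta)|m|$.

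Let $\mathcal H^q(E)$ be the space of $L^2$ forms of degree $q$ on $E$ with $D\phi=D^*\phi=0$. The Fourier transform of a harmonic form on $M_\kappa$ restricts to an element of each $\mathcal H^q(E)$. Conversely, an element of $\mathcal H^q(E)$, extended by zero, is the transform of a weakly harmonic form on $M_\kappa$, and such a form is smooth. Hence
\begin{equation}
H^q(M_\kappa,\pi^*V)=H^q(B,V)\oplus\bigoplus_E\mathcal H^q(E).  \label{split}
\end{equation}
It also follows that all derivatives of an element of $\mathcal H^q(E)$ are bounded.

\head{The basic estimate}

For a closed real one form $\eta$ on $E$, put $D_\eta=d+2\pi i\beta_m\wedge+\eta\wedge$. Thus $D=D_\eta$ for $\eta=2\pi tm$.

\begin{lemma}
\label{estimate}
There is a constant $C$, depending only on $(B,g)$, with the following property. Suppose that
\begin{equation*}
U_\eta:=|\eta|^2-C|\eta|-C|\nabla\eta|
\end{equation*}
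is bounded below. If $\phi\in L^2$ satisfies $D_\eta\phi=D_\eta^*\phi=0$ and $w$ is a bounded Lipschitz function, then
\begin{equation*}
\int_EU_\eta\,w^2|\phi|^2\le\int_E|dw|^2|\phi|^2.
\end{equation*}
\end{lemma}

Proof: Write $c(\xi)=\xi\wedge-\iota_\xi$ and $\hat c(\xi)=\xi\wedge+\iota_\xi$. Every $c(\xi)$ anticommutes with every $\hat c(\xi')$. Choose a metric connection on $V$ over $B$. In an orthonormal coframe $e^a$,
\begin{equation*}
Q:=D_\eta+D_\eta^*=Q_0+\hat c(\eta),\qquad Q_0=\sum c(e^a)\nabla_a+A+2\pi i\,c(\beta_m),
\end{equation*}
where $A$ has order zero, is pulled back from $B$, and does not depend on $\beta$. The B-field drops out of the anticommutator:
\begin{equation*}
\{Q_0,\hat c(\eta)\}=\sum c(e^a)\hat c(\nabla_a\eta)+\{A,\hat c(\eta)\}.
\end{equation*}
Since $Q_0$ is symmetric and $\hat c(\eta)^2=|\eta|^2$, we get $\|Q\psi\|^2\ge\int U_\eta|\psi|^2$ for compactly supported Lipschitz $\psi$.

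Take $\psi=\rho w\phi$, where $\rho$ is a cutoff function. Then $Q\psi=c(d(\rho w))\phi$. By completeness we may let $\rho\to1$ with $\sup|d\rho|\to0$, and Fatou's lemma gives the claim. $\square$

\bigskip

For $\eta=2\pi tm$, (\ref{m}) gives
\begin{equation}
U_\eta\ge|\eta|\,(|\eta|-C')  \label{U}
\end{equation}
with $C'$ independent of $t$, $\beta$ and $E$. This leads to our first result.

\begin{theorem}
\label{large}
For every $B$ there is a $t_0$ such that $t\omega+i\beta$ is uncorrected for all $t\ge t_0$ and all B-fields $\beta$. In any family $\kappa_s$ as above, the resonant parameters form a closed analytic subset. In particular, for each $\beta$ the resonant $\tau\omega+i\beta$ form a discrete subset of the half plane $\operatorname{Re}\tau>0$.
\end{theorem}

Proof: If $2\pi tc_0>C'$, then $U_\eta>0$ on every mode. Lemma \ref{estimate} with $w=1$ gives $\mathcal H^*(E)=0$, and we apply (\ref{split}).

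By Grauert's theorem \cite{Gra}, in a holomorphic family of compact complex manifolds the locus where $h^{p,q}$ exceeds a given number is closed analytic. The numbers $\dim H^q(B,\wedge^pT_B^*)$ do not depend on $s$, which proves the second claim. In the half plane this analytic subset is proper by the first claim, so it is discrete. $\square$

\head{Decay, and modes without periods}

The next two lemmas hold at every volume. Let $r$ be the distance from a base point of $E$. We call a form \textit{rapid} if each of its derivatives is $O(e^{-Nr})$ for every $N$.

\begin{lemma}
\label{decay}
Every $\phi\in\mathcal H^*(E)$ is rapid.
\end{lemma}

Proof: We use the weights of Agmon \cite{Ag}. With $w=e^{N\min(r,R)}$, Lemma \ref{estimate} gives $\int(U_\eta-N^2)w^2|\phi|^2\le0$. By (\ref{U}) and the properness of $|m|$, we have $U_\eta-N^2\ge1$ outside a compact set. So $\int w^2|\phi|^2$ is bounded independently of $R$, and $e^{Nr}\phi\in L^2$ for every $N$. All derivatives of $\phi$ are bounded, so interpolation on balls of a fixed radius gives the pointwise estimates. $\square$

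\begin{lemma}
\label{exact}
If $m$ is exact on $E$, then $\mathcal H^*(E)=0$.
\end{lemma}

Proof: Write $\eta=2\pi tm=d\ell$. We enlarge $\eta$ by a bounded change of gauge. Let $\Phi:\R\to\R$ be smooth with $\Phi'\ge1$ and $C|\Phi''|\le\frac12$, and put $\eta'=\Phi'(\ell)\eta$. By (\ref{m}),
\begin{equation*}
|\nabla\eta'|\le C_1|\eta'|+|\Phi''(\ell)|\,|\eta'|^2.
\end{equation*}
Hence $U_{\eta'}\ge\frac12|\eta'|^2-C''|\eta'|$, with $C''$ independent of $\Phi$.

The set $K=\{|\eta|\le2C''\}$ is compact. So we can choose $\Phi'$ equal to a large constant on $\ell(K)$ and equal to $1$ outside a bounded interval. Then $|\eta'|>2C''$ everywhere, so $U_{\eta'}>0$. Moreover $u=\Phi(\ell)-\ell$ is bounded, and $D_{\eta'}=e^{-u}De^u$.

Let $\mathcal E$ and $\mathcal E'$ be the $L^2$ closures of $DC_c^\infty$ and $D_{\eta'}C_c^\infty$. Then $\mathcal E=e^u\mathcal E'$. If $\phi\in\mathcal H^*(E)$, then $e^{-u}\phi$ is $D_{\eta'}$-closed. Its component orthogonal to $\mathcal E'$ is killed by both $D_{\eta'}$ and $D_{\eta'}^*$, so it vanishes by Lemma \ref{estimate}. Hence $\phi\in\mathcal E$. But $\phi$ is orthogonal to $\mathcal E$, so $\phi=0$. $\square$

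\section{Corrections and algebraic units}

A loop $\gamma$ in a mode $E$ determines a map of a torus into $W$,
\begin{equation*}
\Sigma_\gamma:(s,s')\mapsto\big(x(\gamma(s)),\,s'm(\gamma(s))\big),\qquad s,s'\in\R/\Z,
\end{equation*}
and $\int_{\Sigma_\gamma}\kappa=\int_\gamma\kappa_m$. We define a character of $\pi_1E$ by
\begin{equation*}
\chi(\gamma)=\exp\Big(2\pi\int_{\Sigma_\gamma}\kappa\Big).
\end{equation*}
Lemma \ref{exact} says that $E$ contributes nothing if $|\chi|\equiv1$. We are going to show that it also contributes nothing unless all values of $\chi$ are algebraic units. Recall that an algebraic unit is an algebraic integer whose inverse is an algebraic integer.

\begin{definition}
The base $B$ is solvable if it is the quotient of $\R^n$ by a virtually polycyclic group of affine transformations acting freely and properly discontinuously.
\end{definition}

\head{A group adapted to the modes}

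Let $B$ be solvable. By a theorem of Fried and Goldman \cite[Section 1]{FG}, some subgroup $\Gamma\subset\pi_1B$ of finite index is a cocompact lattice in a connected Lie group $S\subset\operatorname{Aff}(\R^n)$ that acts simply transitively on $\R^n$. We may take $\Gamma$ polycyclic.

The stabilizer of a covector in $S$ may have infinitely many components, so we enlarge $S$. Let $\bar S$ be the identity component of its real Zariski closure. The groups $S$ and $\bar S$ have the same derived Lie algebra \cite[7.9]{Bo}. Hence $S$ is a closed normal subgroup of $\bar S$, and $\bar S/S$ is the product of a compact torus and a vector group $\R^b$. Put
\begin{equation*}
G=\ker(\bar S\to\R^b).
\end{equation*}
Then $G$ is connected and $G/S$ is compact. So $\Gamma$ is cocompact in $G$, and the stabilizer in $G$ of $0\in\R^n$ is compact.

Fix a mode $E$. It is the quotient of $\R^n$ by the stabilizer in $\pi_1B$ of a nonzero integral covector, which we again call $m$. Let $G_m$ be the stabilizer of $m$ in $G$, let $P$ be its identity component, and let $\Pi=\Gamma\cap P$.

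\begin{lemma}
\label{cocompact}
The group $\Pi$ has finite index in $\pi_1E$, and $Z=\Pi\backslash P$ is compact.
\end{lemma}

Proof: The stabilizer $\bar S_m$ is an open subgroup of a real algebraic group, so it has finitely many components. The image of its identity component in $\R^b$ is a linear subspace. This is simply connected, so the kernel is connected. Hence $G_m$ has finitely many components, which gives the first claim.

The orbit $\Gamma\cdot m$ lies in a lattice, so $\Gamma G_m$ is closed in $G$. Therefore $(\Gamma\cap G_m)\backslash G_m$ is a closed orbit in the compact space $\Gamma\backslash G$. It is compact, and $Z$ is one of its components. $\square$

\bigskip

We now pull forms back from $E$ to $G$ by the map $k\mapsto k\cdot0$. Let $\varrho$ be the representation of $G$ on the fiber $V_0$ of $V$. On $G$ we have $2\pi\kappa_m=d\ell+i\,db$, where $b$ is real and $\ell(k)=2\pi t\langle m,k\cdot0\rangle$. Since $P$ fixes $m$,
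\begin{equation}
\ell(uk)=\ell(u)+\ell(k)\qquad(u\in P,\ k\in G).  \label{additive}
\end{equation}
After multiplication by $e^{ib}$, our forms become $V_0$-valued forms on $G$ with
\begin{equation}
\gamma^*\phi=\frac{\chi(\gamma)}{|\chi(\gamma)|}\,\varrho(\gamma)\phi\qquad(\gamma\in\Pi),  \label{equiv}
\end{equation}
and the differential becomes $D=d+d\ell\wedge$.

Forms on $P$ satisfying (\ref{equiv}) make up a complex $\mathcal C$ with differential $D_Z=d+d\ell\wedge$. Multiplication by $e^\ell$ identifies $\mathcal C$ with the de Rham complex of the flat bundle on $Z$ with monodromy $\varrho\otimes\chi$. The following argument is familiar from Novikov theory (compare \cite{Fa}).

\begin{lemma}
\label{acyclic}
If $\chi(\gamma)$ is not an algebraic unit for some $\gamma\in\Pi$, then $\mathcal C$ is acyclic.
\end{lemma}

Proof: The group $\Pi'=\ker(\chi|_\Pi)$ is polycyclic, and $\Pi$ preserves a lattice $V_\Z\subset V_0$. So $H^j(\Pi',V_\Z)$ is finitely generated, and its complexification is $H^j(\Pi',V_0)$. The eigenvalues of $\gamma$ on this space are therefore algebraic units. Hence $\gamma-1$ is invertible on $H^j(\Pi',V_0)\otimes\chi$.

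The group $\Pi/\Pi'$ is abelian, so $\gamma-1$ is a module map, and it induces zero on the cohomology of $\Pi/\Pi'$. Thus $H^i(\Pi/\Pi',H^j(\Pi',V_0)\otimes\chi)=0$ for all $i,j$. The Hochschild-Serre spectral sequence gives $H^*(\Pi,V_0\otimes\chi)=0$.

Finally, $\Pi$ acts trivially on $H^*(P,\C)$ because $P$ is connected. The spectral sequence of the covering $P\to Z$ completes the proof. $\square$

\head{Solving $D\theta=\phi$ along the orbits}

The manifold $\Pi\backslash G$ fibers over $Y=P\backslash G$ with compact fiber $Z$. We want to pass from the fiber to the total space without losing rapid decay.

Give $G$ a left invariant metric, and let $|k|$ be the distance from the identity to $k$. Then $\Ad(k)$, $\varrho(k)$ and their inverses have norm $O(e^{C|k|})$. We now put
\begin{equation*}
r(k)=\inf_{u\in P}|uk|.
\end{equation*}
By Lemma \ref{cocompact} this is comparable, up to multiplicative and additive constants, with the previous distance function on $E$.

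A form satisfying (\ref{equiv}) is called rapid if the components of $\varrho(k)^{-1}\phi(k)$ in a left invariant coframe, and all their left invariant derivatives, are $O(e^{-Nr})$ for every $N$. The derivatives of $\ell$ and $b$ of positive order are $O(e^{Cr})$. So rapid forms on $E$ give rapid forms on $G$, and $D$ preserves rapid forms.

\begin{proposition}
\label{solve}
If $\mathcal C$ is acyclic, then every $D$-closed rapid form on $G$ is $D\theta$ for a rapid form $\theta$.
\end{proposition}

Proof: \textit{Step 1: a weight on the orbits.} The group $P$ contains a lattice, so its Haar measure $du$ is bi-invariant. We construct a smooth function $\psi\ge0$ on $G$, supported in $\{|k|\le r(k)+C\}$, such that
\begin{equation}
\int_P\psi(uk)\,du=1,\qquad\int_P|(L\psi)(uk)|\,du\le C_L  \label{psi}
\end{equation}
for all $k$ and every left invariant differential operator $L$.

Choose a Borel section $\sigma:Y\to G$ with $|\sigma(y)|\le r(y)+1$. Choose smooth compactly supported probability densities $f_P$ on $P$ and $f_G$ on $G$, the latter for left Haar measure. Set
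\begin{equation*}
\psi_1(u\sigma(y))=f_P(u),\qquad\psi(k)=\int_G\psi_1(kk')f_G(k')\,dk'.
\end{equation*}
The function $\psi_1$ has integral $1$ over every $P$-orbit. Left invariant derivatives of $\psi$ fall on $f_G$, so (\ref{psi}) follows. The support condition holds because $r$ is $1$-Lipschitz.

\textit{Step 2: the filtration.} Let $\mathcal F^a$ consist of the forms lying locally in the ideal generated by pullbacks of $a$-forms on $Y$. For $k\in G$ let $j_k:P\to G$ be $j_k(v)=vk$. For $\phi\in\mathcal F^a$ and left invariant vector fields $X=(X_1,\dots,X_a)$ on $G$, put
\begin{equation*}
\phi_{k,X}=j_k^*(\iota_{X_a}\cdots\iota_{X_1}\phi)\in\mathcal C.
\end{equation*}
The $X_i$ descend to $Y$, and $\phi_{k,X}$ depends only on their images at the point $Pk$. All the $\phi_{k,X}$ vanish exactly when $\phi\in\mathcal F^{a+1}$. Write $R_u$ for right translation by $u$ on $P$. By (\ref{additive}), $R_u^*$ commutes with $D_Z$, and
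\begin{equation*}
(D\phi)_{k,X}=(-1)^aD_Z\phi_{k,X},\qquad\phi_{uk,X}=R_u^*\phi_{k,X}.
\end{equation*}

\textit{Step 3: a primitive modulo $\mathcal F^{a+1}$.} Hodge theory on the compact manifold $Z$ gives an operator $\mathsf h$ on $\mathcal C$, continuous in the $C^\infty$ topology, with $D_Z\mathsf h+\mathsf hD_Z=1$. For a closed rapid $\phi\in\mathcal F^a$ define
\begin{equation}
\theta_{k,X}=\int_P\psi(uk)\,(R_u^*)^{-1}\mathsf h\,\phi_{uk,X}\,du.  \label{theta}
\end{equation}
Then $D_Z\theta_{k,X}=\phi_{k,X}$ by (\ref{psi}). A change of variables gives $\theta_{vk,X}=R_v^*\theta_{k,X}$ for $v\in P$.

So the $\theta_{k,X}$ define an $a$-form on $Y$ with values in forms along the fibers. We lift it to a form $\theta\in\mathcal F^a$, using the orthogonal complements of the $P$-orbits. This form satisfies (\ref{equiv}), and
\begin{equation*}
\phi-(-1)^aD\theta\in\mathcal F^{a+1}.
\end{equation*}

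\textit{Step 4: $\theta$ is rapid.} Since $\Pi$ is cocompact in $P$, it suffices to estimate $\theta$ at points with $|k|\le r(k)+C$. On the support of the integrand in (\ref{theta}) we have $|uk|\le r(k)+C$, and hence $|u|\le2r(k)+2C$.

The map $j_{uk}$ carries a left invariant field $U$ on $P$ to the left invariant field $\Ad((uk)^{-1})U$ on $G$. Its image lies in the level set $r=r(k)$. So for $X_i$ of unit length, every $C^j$ norm of $\phi_{uk,X}$ on $Z$ is $O(e^{C_jr(k)-Nr(k)})$ for all $N$. The same holds for its left invariant derivatives in $k$.

The operator $\mathsf h$ loses a fixed number of derivatives. The operator $(R_u^*)^{-1}$ has norm $O(e^{C_j|u|})$ on $C^j$. Derivatives that fall on $\psi$ are controlled by (\ref{psi}). So $\theta_{k,X}$ and its derivatives in $k$ are $O(e^{-Nr(k)})$ in every $C^j$ norm, for all $N$.

Passing from $\theta_{k,X}$ to the components of $\varrho(k)^{-1}\theta(k)$ involves only $\Ad(k)$, $\varrho(k)^{-1}$ and the orthogonal projection onto $\Ad(k^{-1})\operatorname{Lie}(P)$. The first two, with their derivatives, are $O(e^{Cr(k)})$. The projection has bounded left invariant derivatives, because the Grassmannian is compact. Hence $\theta$ is rapid.

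We now repeat Steps 3 and 4 for $a=0,1,\dots,\dim Y$. Since $\mathcal F^{\dim Y+1}=0$, the proposition follows. $\square$

\begin{theorem}
\label{units}
Let $B$ be solvable. If $\mathcal H^*(E)\neq0$, then all values of $\chi$ on $\pi_1E$ are algebraic units, and they do not all have modulus one.

Thus if $\kappa$ is resonant, there is a map of a torus $\Sigma\to W$ with $\int_\Sigma\operatorname{Re}\kappa\ne0$ such that $\exp(-2\pi\int_\Sigma\kappa)$ is an algebraic unit. The number $\exp(2\pi\int_\Sigma\operatorname{Re}\kappa)$ is then an algebraic unit too.
\end{theorem}

Proof: Suppose that some value of $\chi$ is not a unit. Roots of units are units, so by Lemma \ref{cocompact} the same is true on $\Pi$. Let $\phi\in\mathcal H^*(E)$. By Lemma \ref{decay}, Lemma \ref{acyclic} and Proposition \ref{solve}, its pullback to $G$ has a rapid primitive.

Restrict this primitive to $S\cong\R^n$. We obtain $\phi=D\theta$ on the finite covering $\Pi\backslash\R^n$ of $E$. Volume grows at most exponentially, so $\theta\in L^2$. With cutoff functions $\rho$ as before,
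\begin{equation*}
\|\phi\|^2=\lim\langle\phi,D(\rho\theta)\rangle=\lim\langle D^*\phi,\rho\theta\rangle=0.
\end{equation*}
This proves that the values of $\chi$ are units. If they all have modulus one, then $m$ is exact and Lemma \ref{exact} applies.

The remaining claims follow from (\ref{split}) and the fact that the modulus $(\lambda\bar\lambda)^{1/2}$ of a unit $\lambda$ is a unit. $\square$

\begin{corollary}
\label{algebraic}
Let $B$ be solvable, and suppose that the periods of $[\omega]\in H^2(W,\R)$ are algebraic numbers. Then $\omega+i\beta$ is uncorrected for every B-field $\beta$.
\end{corollary}

Proof: The Gelfond-Schneider theorem \cite{Ba} states that every value of $a^b$ is transcendental when $a\ne0,1$ is algebraic and $b$ is algebraic and not rational. So $e^{2\pi c}=(-1)^{-2ic}$ is transcendental for every real algebraic $c\ne0$. Apply Theorem \ref{units} with $c=\int_\Sigma\omega$. $\square$

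\head{Every unit occurs}

\begin{theorem}
\label{sharp}
For $t>0$ the following are equivalent.

(i) The form $t\omega+i\beta$ is uncorrected for every solvable $B$ with $[\omega]$ rational and for every $\beta$.

(ii) The number $e^{2\pi t}$ is not an algebraic unit.

If (ii) fails, there is such a $B$ with $\dim H^1(M_{t\omega},T_M)>\dim H^{1,1}(W)$. For this $B$ the mirror map is not an isomorphism onto the Kuranishi space.
\end{theorem}

Proof: If (i) fails, Theorem \ref{units} shows that a nonzero rational power of $e^{2\pi t}$ is a unit. Hence (ii) fails.

Conversely let $\lambda=e^{2\pi t}$ be a unit. We use the construction of Nakamura \cite{Na} (see also \cite{Ka}, \cite{CT}). Take the companion matrix of $\lambda$, and add a diagonal entry $-1$ if necessary. This gives $A\in SL(k,\Z)$ and $\zeta\neq0$ with $A\zeta=\lambda\zeta$. Let
\begin{equation*}
B=\big(\R\times\R^k/\Z^k\big)\big/(x^0,u)\sim(x^0+1,Au).
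\end{equation*}
This base is solvable. The translation parts of its holonomy are integral, so $[\omega]$ is an integral class.

On $M_{t\omega}$ the identification is $(z^0,w)\sim(z^0+t,Aw)$. So $e^{2\pi z^0}\partial_\zeta$ is a global holomorphic vector field, where $\partial_\zeta=\sum\zeta^j\partial/\partial w^j$. It lies in the mode $E=\{m=-dx^0\}$, which is a copy of $B$. Thus $t\omega$ is resonant.

For this compact mode and $V=T_B$, the space $\mathcal H^*(E)$ is the cohomology of a flat bundle on $B$ that is trivial along $\R^k/\Z^k$. Its monodromy around the circle has a fixed vector, so it also has nonzero coinvariants. By the Wang sequence these inject into $\mathcal H^1(E)$. The inequality now follows from (\ref{split}). $\square$

\bigskip

Remark: Noncompact modes contribute as well, so the analysis above cannot be replaced by a study of finite coverings of $B$. With $A$, $\zeta$ and $t$ as in the last proof, divide $\R^2\times\R^k/\Z^k$ by the commuting maps
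\begin{equation*}
(x^1,x^2,u)\mapsto(x^1+1,x^2-x^1,u),\qquad(x^1,x^2,u)\mapsto(x^1,x^2+1,Au).
\end{equation*}
Then the theta series
\begin{equation*}
\sum_{j\in\Z}\exp2\pi\big(z^2-jz^1-tj(j-1)/2\big)\,\partial_\zeta
\end{equation*}
is a holomorphic vector field on $M_{t\omega}$. It lies in the noncompact mode $\{m=j\,dx^1-dx^2\}$.

\section{Transforming moduli spaces, cohomology and Yukawa couplings}

Write $\kappa=\omega+i\beta$ and $M=M_\kappa$. The mirror map sends $[\kappa_s]$ to $M_{\kappa_s}$, where the $\xi_a$ now represent a basis of $H^{1,1}(W)$.

A metric $g$ on $B$ with $\det(g_{jk})=1$ gives the metrics
\begin{equation*}
g_M=\sum g_{jk}\,dz^jd\bar z^k,\qquad g_W=\sum g_{jk}\,dx^jdx^k+\sum g^{jk}dy_jdy_k.
\end{equation*}
The first is Hermitian and the second is compatible with $\omega$. Choosing such a $g$ at each point of the moduli space, we obtain $L^2$ metrics on both sides from harmonic representatives. When $g$ is the Hessian of a solution of the Monge-Amp\`ere equation and $\beta=0$, these are the metrics of \cite{Le}.

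The Yukawa couplings are
\begin{equation*}
Y_M(\mu_1,\dots,\mu_n)=\int_M\Omega\wedge(\mu_1\cdots\mu_n\lrcorner\,\Omega),\qquad Y_W(\xi_1,\dots,\xi_n)=\int_W\xi_1\cdots\xi_n.
\end{equation*}
On invariant forms the computations below are those of \cite{Gr} and \cite{Le}. The results of the previous sections make them statements about all classes and all small deformations.

\begin{theorem}
\label{mirror}
Let $\kappa$ be uncorrected, for instance as in Theorem \ref{large} or Corollary \ref{algebraic}.

(i) The transformation $T$ induces an isomorphism of bigraded algebras
\begin{equation*}
\bigoplus H^q(M,\wedge^pT_M)\cong H^*(W,\C).
\end{equation*}
In particular $H^{p,q}(M)\cong H^{n-p,q}(W)$. It identifies $Y_M$ with $Y_W$, up to a constant depending only on $n$.

(ii) The Kuranishi space of $M$ is smooth, and the mirror map is a biholomorphism onto it from the germ of $H^{1,1}(W)$ at $[\kappa]$. Thus every small deformation of $M$ is some $M_{\kappa_s}$. For any choice of the metrics $g$, the mirror map is an isometry up to a constant factor.

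(iii) The Bott-Chern and Aeppli cohomologies of $M$ are computed by invariant forms. So the isomorphism of \cite{LTY} with the invariant Tseng-Yau groups of $W$ applies to the full Bott-Chern cohomology of $M$.
\end{theorem}

Proof: (i) The invariant forms are a subalgebra on each side, and both inclusions are isomorphisms on cohomology. Take invariant representatives $\mu_i$, and write
\begin{equation*}
\mu_1\cdots\mu_n=f(x)\,d\bar z^1\cdots d\bar z^n\otimes\frac{\partial}{\partial z^1}\wedge\cdots\wedge\frac{\partial}{\partial z^n}.
\end{equation*}
Both couplings are fixed nonzero multiples of $\int_Bf\,dx$.

(ii) The $(1,0)$-forms of $M_{\kappa_s}$ are $dz^j+\sum s_a\xi_a^j$. So the Kodaira-Spencer class of $\partial/\partial s_a$ is, up to the usual choice of sign,
\begin{equation*}
\sum_j(\xi_a^j)^{0,1}\otimes\frac{\partial}{\partial z^j}=T^{-1}\xi_a.
\end{equation*}
By (i) the Kodaira-Spencer map is bijective. The Kuranishi space is an analytic germ in $H^1(M,T_M)$, and the classifying map of our family takes values in it. The differential of this map at $0$ is the Kodaira-Spencer map. So the Kuranishi space is the whole germ, and the classifying map is a local biholomorphism.

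By Theorem \ref{large} the nearby $\kappa_s$ are uncorrected too, so it suffices to compare the metrics at $s=0$. On both sides, the norm of a class is the least $L^2$ norm of a representative. Averaging over the fibers preserves the class and does not increase the norm. So the minimum is taken over invariant representatives. On $W$ it is attained by a form of type $(1,1)$, because the types are orthogonal and are respected by $d$. On these forms $T$ multiplies pointwise norms by a constant, and both volume forms are $dx\,dy$.

(iii) The inclusion of the invariant double complex is an isomorphism on $\db$-cohomology, and by conjugation on $\partial$-cohomology. A map of bounded double complexes with these properties is an isomorphism on Bott-Chern and Aeppli cohomology \cite{St}. The invariant double complex, written in terms of $x$, $dz$ and $d\bar z$, does not depend on $\beta$. $\square$

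\section{The $\mathbf{sl}(2)$ action and the $\partial\db$-lemma}

We keep $\kappa=\omega+i\beta$ and $M=M_\kappa$. The Kodaira-Spencer class of the family $M_{t\omega+i\beta}$ at $t=1$ is $T^{-1}[\omega]$. It acts on cohomology, up to a constant, as Leung's operator
\begin{equation*}
L_B=\sum d\bar z^j\wedge\iota_{\partial/\partial z^j}:H^{p,q}(M)\to H^{p-1,q+1}(M).
\end{equation*}
Let $H_B$ be multiplication by $p-q$.

Without a K\"ahler metric, the adjoint of $L_B$ need not act on cohomology. The next theorem says when the $\mathbf{sl}(2)$ action exists nevertheless. Its second part is the mirror of Merkulov's theorem \cite{Me} that the hard Lefschetz property is equivalent to the symplectic $dd^\Lambda$-lemma.

\begin{theorem}
\label{lefschetz}
(i) The Fr\"olicher spectral sequence of $M$ degenerates at $E_1$ if and only if $\kappa$ is uncorrected.

(ii) If $\kappa$ is uncorrected, the following are equivalent:

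\quad(a) $[\omega]^j:H^{n-j}(W)\to H^{n+j}(W)$ is an isomorphism for all $j\ge0$;

\quad(b) $L_B$ and $H_B$ belong to an $\mathbf{sl}(2)$ action on $H^{*,*}(M)$;

\quad(c) $M$ satisfies the $\partial\db$-lemma.

\noindent In that case $T$ carries the action in (b) to the hard Lefschetz action on $W$, up to normalization.
\end{theorem}

Proof: Invariant forms on $M$ are generated by forms on $B$ and the $dy^j$. Hence
\begin{equation}
H^k(M,\C)=\bigoplus_{p+q=k}H^q(B,\wedge^pT_B^*),  \label{betti}
\end{equation}
where $p$ is the number of $dy$'s. Comparing with (\ref{split}), we see that $b_k=\sum_{p+q=k}h^{p,q}$ for all $k$ exactly when $\kappa$ is uncorrected. This proves (i).

Let $N_\kappa$ be the derivation of invariant forms that sends $dy^j$ to $\kappa^j$ and kills forms on $B$. It commutes with $d$ and with $N_{\bar\kappa}$. Put $N=N_\omega$. On the groups $H^q(B,\wedge^pT_B^*)$, the operator $N$ is a nonzero multiple of $L_B$ in each bidegree. Under $\wedge^pT_B^*\cong\wedge^{n-p}T_B$ it becomes $\pm\,\omega\wedge$.

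Decompose (\ref{betti}) into Jordan strings for $N$, each spanned by homogeneous vectors of degrees $p=a,a-1,\dots,a'$. Both (a) and (b) say that $a+a'=k$ for every string in every $H^k$.

For (c) we use the criterion of \cite[5.21]{DGMS}. Given degeneration at $E_1$, the $\partial\db$-lemma holds if and only if the Hodge filtration satisfies $H^k=F^p\oplus\bar F^{k+1-p}$ for all $k$ and $p$.

Let $K^p\subset H^k$ be the sum of the terms of (\ref{betti}) with at least $p$ $dy$'s. The automorphism $e^{-iN_\kappa}$ sends $dy^j$ to $-i\,dz^j$, and averaging preserves types and cohomology classes. Hence
\begin{equation*}
F^p=e^{-iN_\kappa}K^p,\qquad\bar F^p=e^{iN_{\bar\kappa}}K^p.
\end{equation*}
So (c) is equivalent to
\begin{equation}
H^k=K^p\oplus e^{2iN}K^{k+1-p}\qquad\text{for all }k,p.  \label{opposed}
\end{equation}

This can be checked on each string separately. A string is an irreducible representation of $SL(2,\C)$ with lowering operator $N$, and $K^\bullet$ is its flag fixed by the upper triangular subgroup. The element $e^{2iN}$ lies in the open Bruhat cell. So the flags $K^\bullet$ and $e^{2iN}K^\bullet$ are in general position, and (\ref{opposed}) holds exactly when the dimensions add up. That means
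\begin{equation*}
\#\{j\in[a',a]:k-j<p\}=\#\{j\in[a',a]:j<p\}\qquad\text{for all }p,
\end{equation*}
which is equivalent to $a+a'=k$. $\square$

\bigskip

Remark: Suppose that (b) holds. Suppose also that $M$ has a closed invariant form $\sigma=\sum\sigma_{jk}dz^j\wedge d\bar z^k$, with $\sigma_{jk}$ symmetric but possibly indefinite, for which hard Lefschetz holds on $H^{*,*}(M)$. By the symmetry of $\sigma_{jk}$, the operators $\sigma\wedge$ and $p+q-n$ commute with $L_B$ and $H_B$. In finite dimensions, an operator commuting with the semisimple element and one nilpotent element of an $\mathbf{sl}(2)$ triple commutes with the whole triple. Applying this twice gives the $\mathbf{sl}(2)\times\mathbf{sl}(2)$ action of \cite{Le}, now on the full cohomology and without positivity.

\begin{thebibliography}{CGKM}

\bibitem[Ab]{Ab} M. Abouzaid, \textit{Homological mirror symmetry without correction}, J. Amer. Math. Soc. 34 (2021).

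\bibitem[Ag]{Ag} S. Agmon, \textit{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[Ba]{Ba} A. Baker, \textit{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem[BV]{BV} L. Bedulli, A. Vannini, \textit{SYZ mirror symmetry of solvmanifolds}, arXiv:2311.17899.

\bibitem[Bo]{Bo} A. Borel, \textit{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[CT]{CT} A. Cattaneo, A. Tomassini, \textit{$\partial\db$-Lemma and $p$-K\"ahler structures on families of solvmanifolds}, arXiv:2403.10126.

\bibitem[CGKM]{CGKM} L. F. Cavenaghi, L. Grama, L. Katzarkov, P. A. M. Martins, \textit{The cohomology of solvmanifold SYZ mirrors}, arXiv:2604.19303.

\bibitem[CY]{CY} S.-Y. Cheng, S.-T. Yau, \textit{The real Monge-Amp\`ere equation and affine flat structures}, Proceedings of the 1980 Beijing Symposium, Science Press, 1982.

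\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \textit{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

\bibitem[DGH]{DGH} F. Diaf, B. Galiay, M. Hanounah, \textit{On divisible domains of the flat affine space with parallel volume}, arXiv:2611.19331.

\bibitem[Fa]{Fa} M. Farber, \textit{Topology of closed one-forms}, Amer. Math. Soc., 2004.

\bibitem[FG]{FG} D. Fried, W. Goldman, \textit{Three-dimensional affine crystallographic groups}, Adv. Math. 47 (1983), 1--49.

\bibitem[Fu]{Fu} K. Fukaya, \textit{Multivalued Morse theory, asymptotic analysis and mirror symmetry}, Proc. Sympos. Pure Math. 73 (2005).

\bibitem[Gra]{Gra} H. Grauert, \textit{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES 5 (1960).

\bibitem[Gr]{Gr} M. Gross, \textit{Special Lagrangian fibrations II: geometry}, Surveys in Differential Geometry 5 (1999).

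\bibitem[HST]{HST} K. Hasegawa, L. Sillari, A. Tomassini, \textit{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, arXiv:2607.26786.

\bibitem[Ka]{Ka} H. Kasuya, \textit{Techniques of computations of Dolbeault cohomology of solvmanifolds}, Math. Z. 273 (2013).

\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \textit{Homological mirror symmetry and torus fibrations}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem[LTY]{LTY} S.-C. Lau, L.-S. Tseng, S.-T. Yau, \textit{Non-K\"ahler SYZ mirror symmetry}, Comm. Math. Phys. 340 (2015), arXiv:1409.2765.

\bibitem[Le]{Le} N. C. Leung, \textit{Mirror symmetry without corrections}, arXiv:math/0009235.

\bibitem[Me]{Me} S. Merkulov, \textit{Formality of canonical symplectic complexes and Frobenius manifolds}, Internat. Math. Res. Notices (1998).

\bibitem[Na]{Na} I. Nakamura, \textit{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975).

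\bibitem[St]{St} J. Stelzig, \textit{On the structure of double complexes}, J. London Math. Soc. 104 (2021).

\bibitem[SYZ]{SYZ} A. Strominger, S.-T. Yau, E. Zaslow, \textit{Mirror symmetry is T-duality}, Nuclear Phys. B 479 (1996).

\bibitem[Wi]{Wi} E. Witten, \textit{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982).

\end{thebibliography}

\end{document}
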